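\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\e}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\Mult}{\operatorname{Mult}}

\begin{document}

\title{The forgetting time of internal DLA on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long internal DLA on $\Z_N\times\Z$ remembers its initial profile. Stationary profiles are forgotten after order $N^2$ particles, without cutoff, and we identify the limiting total variation distance. This closes the logarithmic gap between the bounds of Levine and Silvestri. For the worst profiles of height $h$, where $1\ll h\ll N$, there is a cutoff at $\frac{N^2}{2\pi}\log h$. Both results come from one formula, valid for vertex-transitive bases. It is proved by coupling two clusters through an intermediate process with an absorbing level at a mesoscopic depth.
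\end{abstract}

\maketitle

\section{Introduction}

This paper finds the time at which internal diffusion limited aggregation (IDLA) on a cylinder loses the memory of its initial profile. IDLA was proposed by Meakin and Deutch \cite{MD} as a model for the chemical smoothing of a surface. Particles are released one at a time inside a cluster, and each performs a random walk until it finds an empty site, where it settles. On $\Z_N\times\Z$ the surface stays almost flat, and its averaged fluctuations are described by the Gaussian free field \cite{JLS}. See \cite{BSY} for other bases.

Levine and Silvestri \cite{LS} asked how many particles must be added before one can no longer tell from which of two typical profiles the growth started. They proved that order $N^2\log N$ particles suffice and that order $N^2$ are needed. Silvestri \cite{Si} obtained the upper bound $O(N\sqrt{t_{\rm mix}}\log^2N)$ when the cycle is replaced by a vertex-transitive graph with $N$ vertices and mixing time $t_{\rm mix}$. As far as we know, the gap has remained open even for the cycle.

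We show that the answer for the cycle is $N^2$, and we compute the total variation distance up to an error $o(1)$. For a general base we express the forgetting time through the spectrum and give a criterion for cutoff, provided that this time is much larger than $N\log^2N$.

Our argument resembles the scheme that Mu, Procaccia and Zhang \cite{MPZ} developed for external DLA grown from a long segment. They compare two aggregates through an intermediate process with an absorbing boundary, use a mesoscopic scale to pass from one to the other, and follow the discrepancies along the random walks that carry them. For IDLA the discrepancy that reaches the absorbing boundary can be computed explicitly. This allows us to cancel it by a change of measure long before it dies out.

\subsection{Notations and statement of main results}

Let $G$ be a connected vertex-transitive graph whose vertex set $V$ has $N$ elements, and let $P$ be the transition matrix of simple random walk on $G$. At each step, the random walk on $V\times\Z$ moves its first coordinate according to $P$ with probability $1/2$, and otherwise changes its second coordinate by $\pm1$ with equal probabilities. For $G=\Z_N$ this is simple random walk on $\Z_N\times\Z$. Write
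$$
\ell_k=V\times\{k\},\qquad R_k=\bigcup_{l\le k}\ell_l .
$$
A \emph{cluster} is a set $A\supseteq R_0$ whose size $|A|=\#(A\setminus R_0)$ is finite.

\begin{definition}
The {\bf IDLA process} started from a cluster $A$ is the Markov chain $(A(t))_{t\ge0}$ with $A(0)=A$, in which $A(t+1)$ is obtained by starting a random walk at a uniform point of $\ell_0$ and adding to $A(t)$ the first site outside $A(t)$ that it visits. For clusters with $|A|=|A'|$ we set
$$
d_t(A,A')=\big\|\law(A(t))-\law(A'(t))\big\|_{\TV},
$$
where $\law$ denotes the law.
\end{definition}

The distance $d_t$ is nonincreasing in $t$. A walk started uniformly on $\ell_0$ first hits any higher level at a uniform point, so the dynamics commutes with vertical shifts.

Let $\psi_0,\dots,\psi_{N-1}$ be an orthonormal basis of $\R^V$ with $P\psi_j=\lambda_j\psi_j$ and $1=\lambda_0>\lambda_1\ge\dots\ge\lambda_{N-1}$. Define $q_j\in[0,2)$ by
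$$
\cosh q_j=2-\lambda_j .
$$
Then $(v,k)\mapsto\psi_j(v)e^{q_jk}$ is harmonic on the cylinder. For $j\ge1$ and $s>0$ put
$$
M_j(A)=\sum_{(v,k)\in A\setminus R_0}\psi_j(v)\,e^{q_j(k-|A|/N)},\qquad
\theta_j(s)=\frac1{e^{2q_js}-1},\qquad \Theta(s)=\sum_{j\ge1}\theta_j(s).
$$
Full levels contribute nothing to the moments $M_j$, which are therefore invariant under vertical shifts. Finally, let
\begin{equation}\label{eq:rho}
\rho_t(A,A')^2=\sum_{j\ge1}2q_j\,\theta_j(t/N)\,\big(M_j(A)-M_j(A')\big)^2 .
\end{equation}
Recall that the total variation distance between the normal laws $\mathcal N(0,1)$ and $\mathcal N(r,1)$ is $\erf(r/\sqrt8)$ for $r\ge0$.

\begin{notation}
Asymptotic statements refer to an arbitrary sequence of base graphs with $N\to\infty$, along which all other parameters may vary. We always write $s=t/N$. The letters $c,C$ denote positive universal constants whose values may change from line to line.
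\end{notation}

\begin{theorem}\label{thm:main}
Let $A,A'$ be clusters of the same size with $R_b\subseteq A,A'\subseteq R_{b+h}$ for some integers $b\ge0$ and $h\ge1$. Assume that
\begin{equation}\label{eq:hyp}
(h+\log N)\log N=o(s),\qquad \Theta(s)=O(1).
\end{equation}
Then
$$
d_t(A,A')=\erf\big(\rho_t(A,A')/\sqrt8\big)+o(1).
$$
\end{theorem}

Since the sequence is arbitrary, the error is uniform over all such pairs $A,A'$.

We now turn to typical profiles. The \emph{shape} of a cluster is its class modulo vertical shifts. The shape of the IDLA cluster grown from $R_0$ is a positive recurrent Markov chain of period $N$ (see \cite{LS,Si}, or Section \ref{sec:stat}). Its law at time $n$ thus converges when $n\to\infty$ in a fixed residue class modulo $N$. A {\bf stationary pair} $(B,B')$ consists of two independent samples from one of these limits, shifted so that $|B|=|B'|$. Below, $\xi_j$ and $\xi_k$ denote independent standard normal variables.

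\begin{theorem}\label{thm:stat}
Let $(B,B')$ be a stationary pair, and assume that $\log^2N=o(s)$ and $\Theta(s)=O(1)$. Then the L\'evy--Prokhorov distance between the laws of the random variables
$$
d_t(B,B')\qquad\text{and}\qquad \erf\Big(\frac12\Big(\sum_{j\ge1}\theta_j(s)\,\xi_j^2\Big)^{1/2}\Big)
$$
tends to $0$.
\end{theorem}

The case $d=1$ of the first corollary answers the question of \cite{LS}.

\begin{corollary}\label{cor:torus}
Fix $d\ge1$ and $\tau>0$. Let $G=\Z_L^d$ and $t=\lfloor\tau L^{d+1}\rfloor$. As $L\to\infty$, the distance $d_t(B,B')$ converges in law to
$$
\erf\Bigg(\frac12\Bigg(\sum_{k\in\Z^d\setminus\{0\}}\frac{\xi_k^2}{e^{4\pi\tau|k|/\sqrt d}-1}\Bigg)^{1/2}\Bigg).
$$
This variable lies in $(0,1)$ almost surely. It tends to $1$ as $\tau\to0$ and to $0$ as $\tau\to\infty$.
\end{corollary}

For a general base, let $s_*$ be the solution of $\Theta(s_*)=1$. We say that there is \emph{cutoff} at the times $t_N$ if, for each $\epsilon\in(0,1)$, the distance $d_t(B,B')$ tends in probability to $1$ at $t=\lfloor(1-\epsilon)t_N\rfloor$ and to $0$ at $t=\lfloor(1+\epsilon)t_N\rfloor$.

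\begin{corollary}\label{cor:general}
If $s/(s_*+\log^2N)\to\infty$, then $d_t(B,B')\to0$ in probability. Suppose now that $\log^2N=o(s_*)$. Then $d_t(B,B')\to1$ in probability whenever $s/s_*\to0$. Moreover, there is cutoff if and only if $q_1s_*\to\infty$, and in that case it occurs at $Ns_*$.
\end{corollary}

Theorem \ref{thm:main} also identifies the worst case among profiles of a given height.

\begin{corollary}\label{cor:worst}
Let $G=\Z_N$, let $h\to\infty$ with $h=o(N)$, and fix $x\in\R$. For $t=\big\lfloor\frac{N^2}{2\pi}(\log h+x)\big\rfloor$,
$$
\max\big\{d_t(A,A'):\ R_0\subseteq A,A'\subseteq R_h,\ |A|=|A'|\big\}\longrightarrow\erf\Big(\frac{2e^{-x}}{\sqrt\pi}\Big).
$$
\end{corollary}

\begin{remark}
Typical profiles have height $O(\log N)$ \cite{LS}. By Corollary \ref{cor:worst}, even the worst profiles of that height are forgotten after $(\frac1{2\pi}+o(1))N^2\log\log N$ particles.
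\end{remark}

\begin{remark}
We always have $s_*\le\log(N+1)/(2q_1)$, and $q_1$ is comparable to $\sqrt{1-\lambda_1}$. When $s_*=O(\log^2N)$, as for expanders, Corollary \ref{cor:general} gives only an upper bound, and we do not claim that it is sharp.
\end{remark}

\subsection{The intermediate IDLA process}\label{sec:inter}

Let $K(v,w)$ be the probability that the walk from $(v,k)$ first visits $\ell_{k+1}$ at $(w,k+1)$. Optional stopping gives $K\psi_j=e^{-q_j}\psi_j$, so $K$ is a symmetric stochastic matrix. Let $\Pi$ be the orthogonal projection of $\R^V$ onto the vectors of sum zero. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm.

\begin{definition}\label{def:inter}
Let $0\le h<H$ be integers, let $R_0\subseteq A\subseteq R_h$, and let $t$ be such that
$$
m=t+|A|-NH\ge1 .
$$
The {\bf intermediate process} is IDLA started from $A$ with $t$ particles, in which every particle that reaches $\ell_{H+1}$ is absorbed there. We call $D=m/N$ its \emph{depth}.
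\end{definition}

If the intermediate process fills $R_H$, then exactly $m$ particles are absorbed, and releasing them produces a cluster of mean height $H+D$. For a probability vector $p$ on $V$, let $\Psi(p)$ be the law of the cluster obtained from $R_H$ by releasing $m$ particles from independent points of $\ell_{H+1}$ with law $p$.

Let $E=(E_y)_{y\in R_H\setminus R_0}$ be independent exponential variables of mean one, and let $\Gamma$ be an independent sum of $m+1$ such variables. Define vectors in $\R^V$ by
\begin{equation}\label{eq:Z}
X_k(v)=E_{(v,k)}\one_{\{(v,k)\notin A\}},\qquad Z=\sum_{k=1}^HK^{H+1-k}\,\Pi X_k,\qquad p=\frac{\one}{N}-\frac Z\Gamma .
\end{equation}
The first proposition says that the absorbed particles are essentially an independent sample from $p$. Thus the initial profile enters only through a linear formula.

\begin{proposition}\label{prop:rep}
There is a universal $C_0\ge16$ with the following property. If $D\ge C_0(h+\log N)$, then there is an event $\CG$, determined by $(E,\Gamma)$, such that $\p(\CG^c)\le C/N$,
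\begin{equation}\label{eq:onG}
\Gamma\ge\frac m2\quad\text{and}\quad\frac1{2N}\le p(v)\le\frac3{2N}\ \text{ for all }v\in V\qquad\text{on }\CG,
\end{equation}
and $\law(A(t))\ge\e[\one_\CG\Psi(p)]$ as measures.
\end{proposition}

Outside $\CG$ we redefine $p$ to be uniform. We let $\hat A$ be a cluster with conditional law $\Psi(p)$ given $(E,\Gamma)$. Then
\begin{equation}\label{eq:hat}
\big\|\law(A(t))-\law(\hat A)\big\|_{\TV}\le C/N .
\end{equation}
From this description we obtain matching bounds on the distance.

\begin{proposition}\label{prop:upper}
Under the hypotheses of Theorem \ref{thm:main}, $d_t(A,A')\le\erf(\rho_t(A,A')/\sqrt8)+o(1)$.
\end{proposition}

\begin{proposition}\label{prop:lower}
Under the hypotheses of Theorem \ref{thm:main}, $d_t(A,A')\ge\erf(\rho_t(A,A')/\sqrt8)-o(1)$.
\end{proposition}

The same description applies to the stationary profile itself.

\begin{proposition}\label{prop:stat}
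Assume the hypotheses of Theorem \ref{thm:stat}. With probability $1-o(1)$ there are integers $b$ and $h\le C\log N$ such that $R_b\subseteq B,B'\subseteq R_{b+h}$. The L\'evy--Prokhorov distance between the laws of $\rho_t(B,B')^2$ and $2\sum_{j\ge1}\theta_j(s)\xi_j^2$ tends to $0$.
\end{proposition}

\subsection{Ideas and structure of the proof}

Propositions \ref{prop:upper} and \ref{prop:lower} together are Theorem \ref{thm:main}. Theorem \ref{thm:stat} follows from Theorem \ref{thm:main} and Proposition \ref{prop:stat}, because $x\mapsto\erf(\sqrt{x/8})$ is uniformly continuous on $[0,\infty)$.

In Section \ref{sec:coupling} we raise the absorbing level one step at a time. With a Poisson number of particles, filling a site amounts to subtracting an exponential variable from the intensity at that site. This leads to \eqref{eq:Z}, and couples all initial profiles through the same variables $E$. In Section \ref{sec:growth} we show that the intermediate process fills $R_H$ and that the released particles do not go much higher.

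In Section \ref{sec:upper} we compare two profiles. Their discrepancies are carried to the absorbing level by powers of $K$. We cancel the mean of this contribution by multiplying each $E_y$ by $1-a(y)$, for a suitable small harmonic function $a$. The cost of this change is the error function in Theorem \ref{thm:main}. What remains is hidden in the sampling noise of the absorbed particles, provided that the depth is large. In Section \ref{sec:lower} we use the same function $a$ as a test statistic. The two bounds match provided that the depth is small compared with $s$, which is why it must be mesoscopic. Section \ref{sec:stat} treats stationary profiles. A lemma on exponential variables and the three corollaries are proved in Appendix \ref{sec:app}.

We borrow from the following sources. Stopping IDLA particles on successive layers is used in \cite{AG} and underlies the coupling of \cite{LS}. The exponential variables are in the spirit of Sellke's construction of epidemics \cite{Se}, and the resulting recursion is that of a divisible sandpile \cite{LP} with random capacities. Harmonic moments serve as observables in \cite{JLS,LS}. Lacoin \cite{La} obtained an error function profile for the exclusion process by comparison with tilted measures.

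\section{Coupling construction}\label{sec:coupling}

We use the Abelian property of Diaconis and Fulton \cite{DF} in the following form. Place finitely many particles on the cylinder. A particle on an empty site may settle, and an unsettled particle on an occupied site may take a random walk step. Then the law of the final cluster does not depend on the order of these moves, even if that order is chosen adaptively.

Keep the notation of Section \ref{sec:inter}. We first move all $t$ particles to $\ell_1$, where they arrive at independent uniform points. We then run the intermediate process in waves $k=1,\dots,H$. At the start of wave $k$ the set $R_{k-1}$ is full and all unsettled particles are on $\ell_k$.
\begin{itemize}
\item One particle settles at each empty site of $\ell_k$ that holds a particle.
\item If $\ell_k$ is now full, the wave \emph{succeeds}, and each remaining particle walks until it reaches $\ell_{k+1}$. These particles move independently according to $K$.
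\item Otherwise the wave fails and the construction stops.
\end{itemize}
Let $\mathcal S$ be the event that all $H$ waves succeed. On $\mathcal S$, let $\eta(v)$ be the number of particles absorbed at $(v,H+1)$.

For $u>0$ define
$$
\Lambda_0=\frac uN\one,\qquad \Lambda_k=K(\Lambda_{k-1}-X_k)\quad(1\le k\le H),
$$
and let $\CG_0(u)$ be the event that $\Lambda_{k-1}\ge X_k$ coordinatewise for all $1\le k\le H$. Write
$$
\bar X_k=\frac1N\sum_vX_k(v),\qquad Y_k=\sum_{l=1}^kK^{k-l}\,\Pi X_l,\qquad U=\Gamma+N\sum_{k=1}^H\bar X_k .
$$
For $u=U$, induction on $k$ gives
\begin{equation}\label{eq:Lambda}
\Lambda_{k-1}-X_k=\Big(\frac\Gamma N+\sum_{l=k+1}^H\bar X_l\Big)\one-Y_k,\qquad \Lambda_H=\frac\Gamma N\one-Z .
\end{equation}
In particular, on $\CG_0(U)$ the vector $p=\Lambda_H/\Gamma$ of \eqref{eq:Z} is a probability vector. Let $\Mult_{m,p}$ be the multinomial law with $m$ trials.

\begin{lemma}\label{lem:exact}
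For every vector $\zeta$ of nonnegative integers with sum $m$,
$$
\p(\mathcal S,\ \eta=\zeta)=\e\big[\one_{\CG_0(U)}\Mult_{m,p}(\zeta)\big].
$$
\end{lemma}

\begin{proof}
Fix $u>0$, replace $t$ by a Poisson number of particles with mean $u$, and write $\p_u$ for the resulting law. The numbers of particles at the sites of $\ell_1$ are then independent Poisson variables with means $\Lambda_0$. For $\lambda\ge0$ and $i\ge0$,
$$
e^{-\lambda}\frac{\lambda^{i+1}}{(i+1)!}=\int_0^\lambda e^{-x}\cdot e^{-(\lambda-x)}\frac{(\lambda-x)^i}{i!}\,dx .
$$
In words, requiring a Poisson variable of mean $\lambda$ to be positive and subtracting one is the same as requiring an exponential variable $x$ to be at most $\lambda$ and sampling a Poisson variable of mean $\lambda-x$. We apply this identity at every empty site of $\ell_k$. Moving the remaining particles by $K$ leaves the counts independent and Poisson, and multiplies the vector of means by $K$. By induction over the waves,
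$$
\p_u(\mathcal S,\ \eta=\zeta)=\e\Big[\one_{\CG_0(u)}\prod_{v\in V}e^{-\Lambda_H(v)}\frac{\Lambda_H(v)^{\zeta(v)}}{\zeta(v)!}\Big].
$$
The event on the left forces the number of particles to be $NH-|A|+m=t$. Put $\gamma=u-N\sum_k\bar X_k$. This equals $\sum_v\Lambda_H(v)$ and is nonnegative on $\CG_0(u)$. The last identity becomes
$$
e^{-u}\frac{u^t}{t!}\,\p(\mathcal S,\ \eta=\zeta)=\e\Big[\one_{\CG_0(u)}\,e^{-\gamma}\frac{\gamma^m}{m!}\,\Mult_{m,\Lambda_H/\gamma}(\zeta)\Big].
$$
Integrate over $u\in(0,\infty)$. On the left the first factor integrates to one. On the right we fix $E$ and change the variable from $u$ to $\gamma$. Since $e^{-\gamma}\gamma^m/m!$ is the density of $\Gamma$, this proves the lemma.
\end{proof}

On $\mathcal S$ we may finish the construction of $A(t)$ by releasing the absorbed particles. The Abelian property and Lemma \ref{lem:exact} therefore give
\begin{equation}\label{eq:dom}
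\law(A(t))\ge\e\big[\one_{\CG_0(U)}\Psi(p)\big].
\end{equation}

\section{Bounds on the growth of the intermediate process}\label{sec:growth}

We need one fact about the spectrum of the base.

\begin{lemma}[\cite{LO}]\label{lem:spec}
For simple random walk on a connected regular graph with $N$ vertices, $1-\lambda_j\ge cj^2/N^2$ for all $j$. Consequently $q_j\ge cj/N$.
\end{lemma}

The next lemma is standard, and we prove it in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:exp}
Let $(E_y)$ be a finite family of independent exponential variables of mean one.
\begin{enumerate}
\item[(a)] If $|c_y|\le1$ and $\sum c_y^2\le\sigma^2$, then for $x>0$,
$$
\p\Big(\Big|\sum c_y(E_y-1)\Big|\ge x\Big)\le2\exp\big(-\tfrac14\min\{x,\,x^2/\sigma^2\}\big).
$$
\item[(b)] Suppose that $\max|a_y|\to0$ and $r^2=\sum a_y^2=O(1)$, and put $\tilde E_y=(1-a_y)E_y$. Then
$$
\|\law(E)-\law(\tilde E)\|_{\TV}=\erf(r/\sqrt8)+o(1),
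$$
and the density of $\law(\tilde E)$ with respect to $\law(E)$ is bounded in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
Let $\CG$ be the event that $\Gamma\ge m/2$ and
\begin{align}
\sum_{l=k+1}^H\bar X_l&\ge\frac{H-k}2&&\text{for }h\le k\le H,\label{eq:G1}\\
\max_v|Y_k(v)|&\le\frac D4+\frac{H-\max\{k,h\}}2&&\text{for }1\le k\le H.\label{eq:G2}
\end{align}
By \eqref{eq:Lambda} we have $\CG\subseteq\CG_0(U)$, so \eqref{eq:dom} gives the required inequality between measures. Since $Z=KY_H$, on $\CG$ we have $\max_v|Z(v)|\le D/4\le\Gamma/(2N)$. This is \eqref{eq:onG}.

It remains to bound $\p(\CG^c)$. The levels above $h$ are initially empty. By Lemma \ref{lem:exp}(a), the probability that $\Gamma<m/2$ or that \eqref{eq:G1} fails is at most
$$
2e^{-cm}+\sum_{r\ge1}2e^{-cNr}\le C/N .
$$
For \eqref{eq:G2}, observe that $\Pi\,\e X_l=0$ when $l>h$, while for $l\le h$ the entries of $K^{k-l}\Pi\,\e X_l$ lie in $[-1,1]$. Hence $|\e Y_k(v)|\le h\le D/8$. The variable $Y_k(v)-\e Y_k(v)$ has the form $\sum c_y(E_y-1)$, where each $c_y$ is zero or an entry of some $K^r\Pi$. In particular $|c_y|\le1$. By transitivity the diagonal of $K^{2r}\Pi$ is constant, so Lemma \ref{lem:spec} gives
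$$
\sum_yc_y^2\le\sum_{r\ge0}(K^{2r}\Pi)(v,v)=\frac1N\sum_{j\ge1}\frac1{1-e^{-2q_j}}\le C\log N .
$$
As $D/8\ge\log N$, Lemma \ref{lem:exp}(a) and a union bound show that \eqref{eq:G2} fails with probability at most
$$
2N\sum_{k=1}^He^{-c(D+H-\max\{k,h\})}\le CN(h+1)e^{-cD}.
$$
This is at most $C/N$ when $C_0$ is large enough.
\end{proof}

Note that these bounds are uniform in $H$. For the rest of the section we assume that $D\ge C_0(h+\log N)$. The following upper bound on the height uses an argument of \cite{LBG}.

\begin{lemma}\label{lem:height}
For every integer $r\ge15D$ we have $\p(\hat A\not\subseteq R_{H+r}\mid E,\Gamma)\le e^{-r/2}$.
\end{lemma}

\begin{proof}
Condition on $(E,\Gamma)$, so that $p\le2/N$ is fixed. Let $\nu_r(i)$ be the expected number of occupied sites of $\ell_{H+r}$ after $i$ particles have been released. A particle can settle on $\ell_{H+r+1}$ only if its walk first visits $\ell_{H+r}$ at an occupied site. The position of this first visit has law $K^{r-1}p\le2/N$ and is independent of the current cluster. Hence
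$$
\nu_{r+1}(i+1)-\nu_{r+1}(i)\le\frac2N\nu_r(i).
$$
Starting from $\nu_1(i)\le N$, induction gives $\nu_{r+1}(i)\le N(2i/N)^r/r!$. If $\hat A\not\subseteq R_{H+r}$, then $\hat A$ meets $\ell_{H+r+1}$. For $r\ge15D$ the probability of this is at most
$$
\nu_{r+1}(m)\le N(2eD/r)^r\le Ne^{-r}\le e^{-r/2}. \qedhere
$$
\end{proof}

For a function $f$ on the cylinder, write $f_k=f(\cdot,k)\in\R^V$ and $f(A)=\sum_{y\in A\setminus R_0}f(y)$. We next show that slowly varying harmonic sums over $\hat A$ are almost linear in $E$.

\begin{lemma}\label{lem:linear}
Let $f$ be a linear combination of the functions $\psi_j(v)e^{q_jk}$ with $j\ge1$ and $q_j\le1/D$. Put
$$
W(f)=f(A)-\sum_{y\in R_H\setminus A}(E_y-1)f(y).
$$
Then $\e\big[(f(\hat A)-W(f))^2\one_\CG\big]\le CD\|f_{H+1}\|^2$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_m$ be the sites at which the released particles settle. Since $f$ sums to zero on each level, $f(\hat A)=\sum_if(y_i)$. The function $f$ is harmonic and bounded on every $R_k$. By optional stopping, the conditional mean of $f(y_i)$ given $(E,\Gamma)$ and $y_1,\dots,y_{i-1}$ is $\langle p,f_{H+1}\rangle$. The orthogonality of martingale differences gives
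\begin{equation}\label{eq:noise}
\e\big[(f(\hat A)-m\langle p,f_{H+1}\rangle)^2\big]\le\e\sum_if(y_i)^2\le\sum_{r\ge1}\p(\hat A\cap\ell_{H+r}\ne\emptyset)\,\|f_{H+r}\|^2 .
\end{equation}
We have $\|f_{H+r}\|\le e^{r/D}\|f_{H+1}\|$ and $D\ge8$. By Lemma \ref{lem:height}, the right side of \eqref{eq:noise} is at most $CD\|f_{H+1}\|^2$.

Next, $K^{H+1-k}f_{H+1}=f_k$ and $\sum_{y\in R_H\setminus A}f(y)=-f(A)$. So on $\CG$,
$$
m\langle p,f_{H+1}\rangle=-\frac m\Gamma\sum_{y\in R_H\setminus A}E_yf(y)=\frac m\Gamma\,W(f).
$$
The variables $\Gamma$ and $W(f)$ are independent, and $\e[(m/\Gamma-1)^2\one_{\{\Gamma\ge m/2\}}]\le C/m$. Furthermore, since $q_1\ge c/N$,
$$
\e W(f)^2\le f(A)^2+\sum_{k=1}^H\|f_k\|^2\le\big(h^2N+CN\big)\|f_{H+1}\|^2 .
$$
Dropping the factor $m/\Gamma$ therefore causes a mean square error of at most $C(h^2+1)D^{-1}\|f_{H+1}\|^2$ on $\CG$. As $h\le D$, the lemma follows.
\end{proof}

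\section{Proof of Proposition \ref{prop:upper}}\label{sec:upper}

In this section and the next we assume the hypotheses of Theorem \ref{thm:main}. After a vertical shift we may take $b=0$. Let $\bar k=|A|/N\in[0,h]$. By \eqref{eq:hyp} we can choose the integer $H$ so that the depth $D=s+\bar k-H$ satisfies
\begin{equation}\label{eq:meso}
h+\log N=o(D),\qquad D\log N=o(s).
\end{equation}
The values of $H$, $m$ and $D$ are the same for $A$ and $A'$. Define the set $J$ of \emph{slow modes} by
\begin{equation}\label{eq:J}
\bar q=\frac{10\log N}s,\qquad J=\{j\ge1:\ q_j\le\bar q\},
\end{equation}
and note that $\bar qD\to0$. All sums over $j\notin J$ are restricted to $j\ge1$. Let $S=R_H\setminus R_h$, and put
$$
\delta_j=M_j(A)-M_j(A'),\qquad \sigma_j=\sum_{k=h+1}^He^{2q_j(k-\bar k)} .
$$
The harmonic function that will cancel the discrepancy is
\begin{equation}\label{eq:a}
a(v,k)=\sum_{j\in J}\frac{\delta_j}{\sigma_j}\,\psi_j(v)\,e^{q_j(k-\bar k)} .
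\end{equation}
Set $\hat\rho^{\,2}=\sum_{j\in J}\delta_j^2/\sigma_j$. By orthonormality and the definition of $M_j$,
\begin{equation}\label{eq:ident}
\sum_{y\in S}a(y)^2=\hat\rho^{\,2}=a(A)-a(A').
\end{equation}

\begin{lemma}\label{lem:a}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\sum_{j\notin J}\delta_j^2\,e^{-3q_js/2}\le C/N$ for large $N$.
\item[(b)] $\hat\rho^{\,2}=(1+o(1))\rho_t(A,A')^2+o(1)$.
\item[(c)] $\|a_k\|^2\le C\bar q\,\hat\rho^{\,2}$ for all $k\le H+1$ and large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The clusters differ only on the levels $1,\dots,h$, so $|\delta_j|\le h\sqrt N\,e^{q_jh}$. For $j\notin J$ we use $h\le s/4$, $q_j\ge c/N$ and $q_js\ge10\log N$ to get
$$
\delta_j^2e^{-3q_js/2}\le Ns^2e^{-q_js}\le CNq_j^{-2}e^{-q_js/2}\le CN^{-2}.
$$
Summing over $j$ gives (a). In particular, the modes outside $J$ contribute $o(1)$ to \eqref{eq:rho}.

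For $j\in J$ we have
$$
\sigma_j=e^{2q_j(h+1-\bar k)}\,\frac{e^{2q_j(H-h)}-1}{e^{2q_j}-1}=(1+o(1))\,\frac{e^{2q_js}-1}{2q_j}
$$
uniformly in $j$, because $H-h=s+O(D)$, $\bar qD\to0$ and $D=o(s)$. This proves (b). Finally,
$$
\frac{e^{2q_j(H+1-\bar k)}}{\sigma_j}=\frac{e^{2q_j}-1}{1-e^{-2q_j(H-h)}}\le C\Big(q_j+\frac1s\Big)\le C\bar q
$$
for $j\in J$, and (c) follows from \eqref{eq:a}.
\end{proof}

By Lemma \ref{lem:a}(b), it suffices to prove Propositions \ref{prop:upper} and \ref{prop:lower} with $\hat\rho$ in place of $\rho_t(A,A')$.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Along a subsequence on which $\hat\rho\to\infty$ there is nothing to prove. We may thus assume that $\hat\rho=O(1)$. Then $\max_S|a|\to0$ by Lemma \ref{lem:a}(c). Define
$$
\tilde E_y=(1-a(y))E_y\quad\text{for }y\in S,\qquad \tilde E_y=E_y\quad\text{for }y\in R_h\setminus R_0 .
$$
We apply the construction of Section \ref{sec:inter} three times, always with the same $\Gamma$:
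\begin{itemize}
\item the cluster $A$ and the variables $E$ give $Z$, $p$ and $\CG$;
\item the cluster $A'$ and the variables $\tilde E$ give $\tilde Z$, $\tilde p$ and $\tilde\CG$;
\item the cluster $A'$ and the variables $E$ give $p'$.
\end{itemize}
By \eqref{eq:hat},
\begin{equation}\label{eq:triangle}
d_t(A,A')\le\e\|\Psi(p)-\Psi(\tilde p)\|_{\TV}+\|\e\Psi(\tilde p)-\e\Psi(p')\|_{\TV}+C/N .
\end{equation}
The vectors $\tilde p$ and $p'$ are the same function of $(\tilde E,\Gamma)$ and of $(E,\Gamma)$ respectively. By Lemma \ref{lem:exp}(b) and \eqref{eq:ident}, the second term in \eqref{eq:triangle} is at most $\erf(\hat\rho/\sqrt8)+o(1)$. The $L^2$ bound in the same lemma and the Cauchy--Schwarz inequality show that $\p(\tilde\CG^c)\to0$.

We claim that the first term in \eqref{eq:triangle} tends to $0$. The discrepancy at the absorbing level is
$$
Z-\tilde Z=\sum_{k=1}^H\sum_{v\in V}g(v,k)\,E_{(v,k)}\,K^{H+1-k}\,\Pi\one_{\{v\}},\qquad
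g=\begin{cases}\one_{A'}-\one_A&\text{on }R_h\setminus R_0,\\ a&\text{on }S.\end{cases}
$$
Its mean is orthogonal to $\psi_0$, and for $j\ge1$,
$$
\langle\e(Z-\tilde Z),\psi_j\rangle=e^{-q_j(H+1-\bar k)}\sum_{k=1}^He^{q_j(k-\bar k)}\langle g_k,\psi_j\rangle
=e^{-q_j(H+1-\bar k)}\big(-\delta_j+\delta_j\one_{\{j\in J\}}\big).
$$
So the slow modes cancel exactly. Since $H+1-\bar k\ge3s/4$, Lemma \ref{lem:a}(a) gives $\|\e(Z-\tilde Z)\|^2=o(1)$.

For the fluctuations we use the independence of the $E_y$. We bound $g^2$ by $1$ on the levels up to $h$, and $\|K^r\Pi\one_{\{v\}}\|$ by $1$ on the other levels. This gives
$$
\e\big\|Z-\tilde Z-\e(Z-\tilde Z)\big\|^2\le\sum_{k=1}^h\sum_{j\ge1}e^{-2q_j(H+1-k)}+\hat\rho^{\,2}.
$$
Here $H+1-k\ge s-2D$. For large $N$ each term is therefore at most $2\theta_j(s)$ if $j\in J$, and at most $N^{-10}$ if $j\notin J$. As $\Theta(s)=O(1)$, we conclude from \eqref{eq:meso} that
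\begin{equation}\label{eq:disc}
\e\|Z-\tilde Z\|^2=O(h)=o(D).
\end{equation}

Finally, $\Psi(p)$ and $\Psi(\tilde p)$ are the images of the product measures $p^{\otimes m}$ and $\tilde p^{\otimes m}$ under the same Markov kernel. We use Pinsker's inequality and bound the relative entropy by the $\chi^2$ divergence. On $\CG\cap\tilde\CG$, by \eqref{eq:onG},
$$
\|\Psi(p)-\Psi(\tilde p)\|_{\TV}^2\le\frac m2\sum_v\frac{(p(v)-\tilde p(v))^2}{p(v)}\le\frac{mN}{\Gamma^2}\|Z-\tilde Z\|^2\le\frac4D\|Z-\tilde Z\|^2 .
$$
Together with \eqref{eq:disc}, this proves the claim and the proposition.
\end{proof}

\section{Proof of Proposition \ref{prop:lower}}\label{sec:lower}

We keep the notation of Section \ref{sec:upper}. There is nothing to prove when $\hat\rho=0$, so let $f=a/\hat\rho$. By Lemma \ref{lem:a}(c), $\|f_k\|^2\le C\bar q$ for all $k\le H+1$. Since $\bar qD\to0$, Lemma \ref{lem:linear} applies and shows that $f(\hat A)-W(f)\to0$ in probability.

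The set $R_H\setminus A$ consists of $S$ and of some sites on the levels $1,\dots,h$. By \eqref{eq:ident},
$$
\sum_{y\in R_H\setminus A}f(y)^2=1+O(h\bar q)\to1,\qquad \max_{y\in R_H\setminus A}|f(y)|\le C\sqrt{\bar q}\to0 .
$$
Lyapunov's central limit theorem shows that $W(f)-f(A)$ converges in law to $\mathcal N(0,1)$. By \eqref{eq:hat}, so does $f(A(t))-f(A)$. The same argument applies to $f(A'(t))-f(A')$.

Now $f(A)-f(A')=\hat\rho$ by \eqref{eq:ident}. Let $x=(f(A)+f(A'))/2$, and let $\xi$ be standard normal. Distribution functions that converge to a continuous limit converge uniformly, so
\begin{align*}
d_t(A,A')&\ge\p\big(f(A(t))>x\big)-\p\big(f(A'(t))>x\big)\\
&=\p(\xi>-\hat\rho/2)-\p(\xi>\hat\rho/2)+o(1)=\erf(\hat\rho/\sqrt8)+o(1).
\end{align*}
This proves Proposition \ref{prop:lower}. \qed

\section{Proof of Proposition \ref{prop:stat}}\label{sec:stat}

Consider the cluster grown from $R_0$ with $n\ge N^3$ particles. We apply Proposition \ref{prop:rep} with $A=R_0$, $h=0$ and $n$ in place of $t$. We choose $H$ so that
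$$
C_0\log N\le D=n/N-H<C_0\log N+1 .
$$
By \eqref{eq:hat} and Lemma \ref{lem:height}, the cluster lies between $R_H$ and $R_{H+\lceil15D\rceil}$ with probability $1-o(1)$, uniformly in $n$.

For large $N$ this also confirms that stationary pairs exist. Only finitely many shapes satisfy this bound. The flat shape can be reached from any shape by filling the empty sites level by level, and it can be revisited after exactly $N$ steps. The chain of shapes started from $R_0$ is therefore positive recurrent with period $N$.

Take $n\ge N^3$ in the given residue class, so large that the shape at time $n$ is within $1/N$ of its limit in total variation. We may then replace $B,B'$ by two independent copies $\hat A,\hat A'$ of the cluster in \eqref{eq:hat}, built from $(E,\Gamma)$ and $(E',\Gamma')$. The first assertion of the proposition follows.

Let $\bar q$ and $J$ be as in \eqref{eq:J}, and write $\theta_j=\theta_j(s)$. Since $\log^2N=o(s)$, we again have $\bar qD\to0$. By the first assertion and Lemma \ref{lem:a}(a), with probability $1-o(1)$ the modes outside $J$ contribute $o(1)$ to $\rho_t(\hat A,\hat A')^2$. Also $\sum_{j\notin J}\theta_j\to0$.

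For $j\in J$, let $w_j$ be the restriction to $R_H\setminus R_0$ of the function
$$
(v,k)\mapsto\sqrt{2q_j}\,\psi_j(v)\,e^{q_j(k-n/N)} .
$$
The vectors $w_j$ are orthogonal, and their entries are at most $\sqrt{2\bar q}$ in absolute value. Since $q_1H\to\infty$,
$$
\|w_j\|^2=\frac{2q_j\,e^{-2q_jD}\,(1-e^{-2q_jH})}{1-e^{-2q_j}}\to1\qquad\text{uniformly in }j\in J .
$$
Put $T_j=\langle w_j,E'-E\rangle$. By Lemma \ref{lem:linear}, on the intersection of the two events $\CG$, the difference
$$
\sqrt{2q_j}\,\big(M_j(\hat A)-M_j(\hat A')\big)-T_j
$$
has second moment at most $C\bar qD$. Summing with the weights $\theta_j$ gives at most $C\bar qD\,\Theta(s)=o(1)$. By the triangle inequality in the weighted Euclidean norm,
$$
\rho_t(\hat A,\hat A')-\Big(\sum_{j\in J}\theta_jT_j^2\Big)^{1/2}\to0\qquad\text{in probability}.
$$

It remains to compare the tight sequences $\sum_J\theta_jT_j^2$ and $2\sum_J\theta_j\xi_j^2$. Fix $\epsilon>0$. At most $\Theta(s)/\epsilon=O(1)$ indices have $\theta_j>\epsilon$. By the multivariate central limit theorem, the corresponding $T_j$ are asymptotically independent and normal with mean $0$ and variance $2$.

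The sum over the other indices is a quadratic form in the independent centered variables $E'_y-E_y$. The variance of such a form is at most $C$ times the squared Hilbert--Schmidt norm of its matrix. Since the $w_j$ are orthogonal, this sum has
$$
\text{mean }\ 2\sum_{j\in J:\,\theta_j\le\epsilon}\theta_j+o(1)\qquad\text{and variance at most}\quad C\sum_{j\in J:\,\theta_j\le\epsilon}\theta_j^2\le C\epsilon\,\Theta(s).
$$
The same estimates hold with $\sqrt2\,\xi_j$ in place of $T_j$. Letting $N\to\infty$ and then $\epsilon\to0$ completes the proof. \qed

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:exp}}

For $|z|\le1/2$ we have $\log\e e^{z(E_y-1)}=-z-\log(1-z)\le z^2$. Part (a) follows from Markov's inequality for the exponential moment with parameter $\min\{1/2,\,x/(2\sigma^2)\}$.

In (b), the density of $\law(\tilde E)$ with respect to $\law(E)$ is $e^{I}$, where
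$$
I=\sum_y\Big(-\log(1-a_y)-\frac{a_y}{1-a_y}E_y\Big).
$$
Its second moment is $\prod_y(1-a_y^2)^{-1}=O(1)$. The variable $I$ has mean $-r^2/2+o(1)$ and variance $r^2+o(1)$. Along a subsequence on which $r\to r_0$, Lyapunov's theorem shows that $I$ converges in law to $r_0\xi-r_0^2/2$, with $\xi$ standard normal. The total variation distance $\e(1-e^I)_+$ then converges to $\e(1-e^{r_0\xi-r_0^2/2})_+$, which is the distance between $\mathcal N(0,1)$ and $\mathcal N(r_0,1)$. \qed

\subsection{Proof of Corollary \ref{cor:torus}}

The eigenvalues are $\lambda_k=\frac1d\sum_i\cos(2\pi k_i/L)$, for $k\in\Z^d\cap(-L/2,L/2]^d$. Hence $Lq_k\to2\pi|k|/\sqrt d$ for each fixed $k$, and $Lq_k\ge c|k|/\sqrt d$ for all $k$. Since $s/L\to\tau$, dominated convergence shows that the sequence $(\theta_k(s))_{k\ne0}$ converges in $\ell^1$ to $\big((e^{4\pi\tau|k|/\sqrt d}-1)^{-1}\big)_{k\ne0}$. Theorem \ref{thm:stat} gives the limit law. The series in the limit is almost surely positive and finite. By monotone and dominated convergence it tends to $\infty$ as $\tau\to0$ and to $0$ as $\tau\to\infty$. \qed

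\subsection{Proof of Corollary \ref{cor:general}}

We use two properties of $\Theta$, both of which hold term by term. The function $s\,\Theta(s)$ is decreasing, and
\begin{equation}\label{eq:decay}
\Theta(s+r)\le e^{-2q_1r}\,\Theta(s)\qquad\text{for }r\ge0 .
\end{equation}
If $s/(s_*+\log^2N)\to\infty$, then $\Theta(s)\le s_*/s\to0$, and Theorem \ref{thm:stat} gives $d_t(B,B')\to0$ in probability.

Now suppose that $\log^2N=o(s_*)$. For fixed $\kappa>1$, let $s_\kappa$ solve $\Theta(s_\kappa)=\kappa$. Then $s_\kappa\ge s_*/\kappa$. Rounding a time $Ns_\kappa$ to an integer changes $\Theta$ by a factor $1+o(1)$, so Theorem \ref{thm:stat} applies at that time. For weights with $\sum\theta_j=\kappa$,
$$
\p\Big(\sum\theta_j\xi_j^2\le\sqrt\kappa\Big)\le e\prod_j\big(1+2\theta_j/\sqrt\kappa\big)^{-1/2}\le e\,(1+2\sqrt\kappa)^{-1/2}.
$$
Since $d_t$ is nonincreasing, it follows that $d_t(B,B')\to1$ in probability whenever, for every fixed $\kappa$, we eventually have $s\le s_\kappa$. This condition holds if $s/s_*\to0$.

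If $q_1s_*\to\infty$, then \eqref{eq:decay} gives $\Theta((1+\epsilon)s_*)\to0$ and $\Theta((1-\epsilon)s_*)\to\infty$. By the above, there is cutoff at $Ns_*$.

Conversely, suppose that $q_1s_*$ is bounded along a subsequence. At the two times $\lceil Ns_*\rceil$ and $\lceil2Ns_*\rceil$ we then have $\Theta\le1$, while $\theta_1$ is bounded away from zero. By Theorem \ref{thm:stat}, $\e\,d_t(B,B')$ stays away from $0$ and from $1$ at both times. This rules out cutoff. \qed

\subsection{Proof of Corollary \ref{cor:worst}}

On the cycle, $q_1=q_2=2\pi/N+O(N^{-3})$ and $q_3=(1+o(1))4\pi/N$. Hence
$$
\theta_1(s)=(1+o(1))\,h^{-2}e^{-2x},\qquad \Theta(s)\to0 .
$$
Also $(h+\log N)\log N=o(N\log h)$, as one sees by considering $h\le\sqrt N$ and $h>\sqrt N$ separately. So Theorem \ref{thm:main} applies, and we only need to maximize $\rho_t$.

Let $g=\one_A-\one_{A'}$ and $\delta_j=M_j(A)-M_j(A')$. The Cauchy--Schwarz inequality gives $\delta_j^2\le he^{2q_jh}\sum_{k=1}^h\langle g_k,\psi_j\rangle^2$. The modes $j\ge3$ therefore contribute to $\rho_t^2$ at most
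$$
Ch^2N\max_{j\ge3}q_je^{-2q_j(s-h)}=h^{-2+o(1)} .
$$
A unit vector in the span of $\psi_1,\psi_2$ has the form $\sqrt{2/N}\cos(2\pi v/N+\phi)$, and its $\ell^1$ norm is $(1+o(1))\sqrt{8N}/\pi$. Since $|g|\le1$ and $q_1h\to0$,
$$
\delta_1^2+\delta_2^2\le(1+o(1))\,\frac{8h^2N}{\pi^2}.
$$
This bound is asymptotically attained when $A\setminus R_0$ and $A'\setminus R_0$ are rectangles of height $h$ over two disjoint arcs of $\lfloor N/2\rfloor$ vertices. The maximum of $\rho_t^2$ thus converges to
$$
4\pi\cdot\frac8{\pi^2}\,e^{-2x}=\frac{32}\pi\,e^{-2x},
$$
and Theorem \ref{thm:main} gives the stated limit. \qed

\begin{thebibliography}{99}

\bibitem{AG} A. Asselah and A. Gaudilli\`ere. From logarithmic to subdiffusive polynomial fluctuations for internal DLA and related growth models. \emph{Ann. Probab.}, 41:1115--1159, 2013.

\bibitem{BSY} A. Bou-Rabee, V. Silvestri and A. Yadin. Gaussian fluctuations for internal DLA on cylinders. arXiv:2604.21142, 2026.

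\bibitem{DF} P. Diaconis and W. Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino}, 49:95--119, 1991.

\bibitem{JLS} D. Jerison, L. Levine and S. Sheffield. Internal DLA for cylinders. In \emph{Advances in Analysis: The Legacy of Elias M. Stein}. Princeton University Press, 2014.

\bibitem{La} H. Lacoin. The cutoff profile for the simple exclusion process on the circle. \emph{Ann. Probab.}, 44:3399--3430, 2016.

\bibitem{LBG} G. F. Lawler, M. Bramson and D. Griffeath. Internal diffusion limited aggregation. \emph{Ann. Probab.}, 20:2117--2140, 1992.

\bibitem{LP} L. Levine and Y. Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. \emph{Potential Anal.}, 30:1--27, 2009.

\bibitem{LS} L. Levine and V. Silvestri. How long does it take for internal DLA to forget its initial profile? \emph{Probab. Theory Related Fields}, 174:1219--1271, 2019.

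\bibitem{LO} R. Lyons and S. Oveis Gharan. Sharp bounds on random walk eigenvalues via spectral embedding. \emph{Int. Math. Res. Not.}, 2018(24):7555--7605, 2018.

\bibitem{MD} P. Meakin and J. M. Deutch. The formation of surfaces by diffusion limited annihilation. \emph{J. Chem. Phys.}, 85:2320--2325, 1986.

\bibitem{MPZ} Y. Mu, E. B. Procaccia and Y. Zhang. Scaling limit of DLA on a long line segment. arXiv:1912.02370, 2019.

\bibitem{Se} T. Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.}, 20:390--394, 1983.

\bibitem{Si} V. Silvestri. Internal DLA on cylinder graphs: fluctuations and mixing. \emph{Electron. Commun. Probab.}, 25, 2020.

\end{thebibliography}

\end{document}
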